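\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The BKMP Conjecture in Odd Dimensions]
{Bouchard-Klemm-Mari\~no-Pasquetti Conjecture in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which framed toric Calabi-Yau manifolds of odd dimension
have a compact mirror curve, and we prove the
Bouchard-Klemm-Mari\~no-Pasquetti conjecture for all of them. The
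condition is that the weights at every fixed point define an integral
factorial ratio of height one.
\end{abstract}

\maketitle

\section{Introduction}

Bouchard, Klemm, Mari\~no and Pasquetti \cite{BKMP} predicted that the
Eynard-Orantin recursion on the mirror curve of a toric Calabi-Yau
threefold produces its Gromov-Witten invariants in all genera. For the
framed vertex $\C^3$ the curve is $X=Y^f(1-Y)$, and the invariants are
integrals of $\Lambda_g^\vee(1)\Lambda_g^\vee(f)\Lambda_g^\vee(-f-1)$,
where $\Lambda_g^\vee(u)=\sum(-1)^i\lambda_iu^{g-i}$. This case was
settled by Chen \cite{C} and by Zhou \cite{Z}. Smooth toric threefolds
were then treated by Eynard and Orantin \cite{EO}, and orbifolds by
Fang, Liu and Zong \cite{FLZ}. Recent work adds descendants and several
branes \cite{FLYZ}, and some non-toric threefolds \cite{FLM}.

Equivariant invariants exist in every dimension $d$, and those of
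fivefolds are of current interest \cite{BS,GPS}. For $\C^d$ they are
integrals of $d$ Hodge classes. By theorems of Givental \cite{G2},
Eynard \cite{E} and Dunin-Barkowski, Orantin, Shadrin and Spitz
\cite{DOSS}, they always satisfy a recursion on a \emph{local} curve.
This is a union of discs carrying power series that are read off from
the invariants. The BKMP conjecture says much more: the discs are pieces
of one compact curve, and the kernel of the recursion is its normalized
Bergman kernel.

We find the exact range of this statement for smooth semi-projective
toric Calabi-Yau manifolds of odd dimension $d=2p+3$. Project the toric
diagram along the framing to a polytope $P'$. A compact mirror curve
exists if and only if $pP'$ has no interior lattice point. In that case
the conjecture holds on a curve whose monodromy preserves a root system
of type ADE (Theorem \ref{Main}). For $d=3$ the condition is empty, and
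we recover Chen's theorem and its extension to smooth toric threefolds.
In higher dimension the admissible vertices are, up to pairs of opposite
weights, the framed vertex, one family of quintuples and $52$ sporadic
ones. For example, the integrals of
\[
\Lambda_g^\vee(1)\Lambda_g^\vee(30)\Lambda_g^\vee(-6)
\Lambda_g^\vee(-10)\Lambda_g^\vee(-15)
\]
are computed on an algebraic curve of type $E_8$. We do not treat even
dimensions or orbifolds.

As in \cite{FLZ}, we compare Givental's $R$-matrix with periods of the
mirror. The mirror is now a pencil of varieties of dimension $2p$, and
the curve is built from its vanishing cycles. The main step is to show
that the relevant periods are normalized differentials of the second
kind on this curve. We deduce it from a Hodge-theoretic bound on
unipotent monodromy, combined with the grading of quantum cohomology.
Recursions with a finite symmetry group appear in \cite{M,GKL,FLM}. The
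links between factorial ratios, finite hypergeometric groups, lattice
points and Hodge numbers are due to Beukers-Heckman \cite{BH},
Rodriguez-Villegas \cite{RV} and Borisov \cite{Bor}, and the list of
ratios is Bober's \cite{Bo}.

Section \ref{Sec2} collects the results that we quote, and Section
\ref{Sec3} states the theorem. The kernel is constructed in Section
\ref{Sec4}, and the periods are expanded in Section \ref{Sec5}. The last
two sections prove that the condition is sufficient and necessary.

\section{Givental's Formula and the Mirror Theorem}\label{Sec2}

Let $d=2p+3$ with $p\ge0$. Let $P\subset\R^{d-1}$ be a full-dimensional
lattice polytope with lattice points $a_1,\dots,a_m$ and a regular
unimodular triangulation. The cone over it defines a smooth
semi-projective toric Calabi-Yau manifold $\cX$ of dimension $d$. Its
fixed points correspond to the maximal simplices $\alpha=1,\dots,r$.

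A \emph{framing} is a primitive vector $w\in\Z^{d-1}$ that is parallel
to no facet of any maximal simplex. It defines a $\C^*$-action on $\cX$
whose tangent weights at $\alpha$ are the nonzero integers
$w_{\alpha j}$ given by
\[
(0,w)=\sum_{j\in\alpha}w_{\alpha j}(1,a_j).
\]
We choose coordinates with $w=(0,\dots,0,1)$ and write
$a_j=(a_j',h_j)$. Let $P'\subset\R^{2p+1}$ be the convex hull of the
$a_j'$.

Let $\sH=\bigoplus\sH^k$ be the equivariant cohomology of $\cX$, graded
by complex degree. It is generated by the toric divisors $D_j$, and the
equivariant parameter is $\lambda=\sum h_jD_j$. It is a free
$\C[\lambda]$-module with $h_k^*(P)$ generators in degree $k$, where
$h^*$ is the numerator of the Ehrhart series. Put
$\overline\sH=\sH/(\lambda-1)$, and let $\eta$ be its Poincar\'e
pairing, defined by localization.

Let $c\in(\C^*)^m$ and $\theta_j=c_j\partial/\partial c_j$. Curve
classes are relations $\sum\ell_j(1,a_j)=0$. We write $q$ for the
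collection of monomials $c^\ell$ with $\ell\ne0$ effective. Consider the
hypergeometric operators
\begin{equation}\label{GKZ}
\sum_j(1,a_j')\theta_j,\qquad
\prod_{\ell_j>0}c_j^{\ell_j}\partial_{c_j}^{\ell_j}
-c^\ell\prod_{\ell_j<0}c_j^{-\ell_j}\partial_{c_j}^{-\ell_j}
\quad(\ell\text{ effective}).
\end{equation}

\begin{theorem}[Mirror theorem \cite{G1,CCIT}]\label{Mirror}
There is a mirror map $\tau=\sum D_j\log c_j+O(q)\in\sH^1$, and $\tau$
and the quantum product $*$ at $\tau$ converge for small $q$. Let
$\theta_j$ act on $\C\{q\}\otimes\sH$ by $\theta_j+(\theta_j\tau)*$.
This $\C\{q\}[\theta]$-module is generated by $1$, and the annihilator
of $1$ is generated by the operators \eqref{GKZ}.
\end{theorem}

The description of the annihilator reflects the fact that at $q=0$ the
symbols of \eqref{GKZ} give the Stanley-Reisner presentation of $\sH$.
For $\phi\in\sH$ choose $\mathcal P_\phi\in\C\{q\}[\theta]$ with
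$\mathcal P_\phi1=\phi$. We also use the standard fundamental solution
\begin{equation}\label{S}
S=e^\tau(1+O(q)),\qquad\theta_j(S\phi)=S(\theta_j\tau*\phi).
\end{equation}
It is a $\C[\lambda]$-linear operator on the completion of $\sH$. Since
$\cX$ is Calabi-Yau, $*$ is homogeneous and $S$ does not lower degrees.

For small $q$ the algebra $(\overline\sH,*)$ is semisimple. Let
$e_\alpha$ be its idempotents rescaled to unit length, and $U_\alpha$
its canonical coordinates. We denote the ancestor invariants of $\cX$ at
$\tau$ by
$\langle\phi_1\bar\psi^{k_1},\dots,\phi_n\bar\psi^{k_n}\rangle_g$.

\begin{theorem}[\cite{G2,Zo}]\label{Giv}
The ancestor invariants are given by Givental's formula with the matrix
$R(z)=\sum_{l\ge0}R_lz^l$ for which $R(z)e_\alpha e^{U_\alpha/z}$ solves
$z\theta_js=\theta_j\tau*s$ and
\begin{equation}\label{Bern}
R(z)e_\alpha|_{q=0}=\exp\Bigl(-\sum_{j\in\alpha}\sum_{k\ge1}
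\frac{B_{2k}}{2k(2k-1)}\Bigl(\frac z{w_{\alpha j}}\Bigr)^{2k-1}\Bigr)
e_\alpha|_{q=0}.
\end{equation}
\end{theorem}

The references use the full torus. Both sides are regular in the
equivariant parameters as long as no tangent weight vanishes, so the
formula specializes to our subgroup.

Next we recall the local recursion. Take $r$ discs with centers
$b_\alpha$ and coordinates $\zeta_\alpha$, and put
$x=x_\alpha-\zeta_\alpha^2/2$ and $X=e^x$. A subscript $\alpha$ denotes
the component on the $\alpha$-th disc. Only the parts of the data that
are odd in $\zeta_\alpha$ matter. So let $y$ be an odd function with
$dy(b_\alpha)\neq0$. Let $B$ be a symmetric bidifferential, odd in each
variable, whose singular part is the odd part of
$\delta_{\alpha\beta}\,d\zeta d\zeta'/(\zeta-\zeta')^2$. The
Eynard-Orantin recursion is
\begin{multline}\label{TR}
\omega_{g,n+1}(s,s_J)=-\sum_\alpha\Res_{t=b_\alpha}
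\frac{\int_{b_\alpha}^tB(s,\cdot)_\alpha}{2y_\alpha(t)\,dx(t)}
\Bigl(\omega_{g-1,n+2}(t,t,s_J)_{\alpha\alpha}\\
+\sum_{g_1+g_2=g}\ \sum_{I\sqcup I'=J}
\omega_{g_1,|I|+1}(t,s_I)_\alpha\,
\omega_{g_2,|I'|+1}(t,s_{I'})_\alpha\Bigr).
\end{multline}
Here $\omega_{0,1}=0$ and $\omega_{0,2}=B$, and $B(t,t)_{\alpha\alpha}$
is defined by first subtracting $\frac12dXdX'/(X-X')^2$.

Let $\partial_x^{-1}$ denote the odd primitive. The \emph{local curve}
of $(\cX,w)$ is given on the $\alpha$-th disc by
\begin{equation}\label{local}
\xi_\phi=\sqrt{-1}\sum_{l\ge0}\eta(R_le_\alpha,\phi)\,
\partial_x^{-l}\zeta_\alpha^{-1}\quad(\phi\in\overline\sH),
\qquad y=\partial_x^{-1}\xi_1.
\end{equation}

\begin{theorem}[\cite{E,DOSS}]\label{DOSS}
Let $y$ and $\xi_\phi$ be given by \eqref{local}, and suppose that
\begin{equation}\label{Rauch}
(\partial_x+\partial_{x'})\frac{B}{dx\,dx'}
=-\sum_\alpha\partial_x\xi_{e_\alpha}\cdot\partial_{x'}\xi_{e_\alpha}.
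\end{equation}
Then for $n\geq1$ and $2g-2+n>0$,
\begin{equation}\label{formula}
\omega_{g,n}=(-1)^{g-1+n}\sum_{\alpha_i,k_i}
\langle e_{\alpha_1}\bar\psi^{k_1},\dots,
e_{\alpha_n}\bar\psi^{k_n}\rangle_g
\prod_{i=1}^nd\bigl(\partial_x^{k_i}\xi_{e_{\alpha_i}}\bigr)(s_i).
\end{equation}
\end{theorem}

The references state the hypotheses after a Laplace transform. Under it,
\eqref{local} gives the leg and dilaton weights of Givental's graph sum,
and \eqref{Rauch} gives the edge weight. The factor $\sqrt{-1}$ in
\eqref{local} accounts for the sign in \eqref{formula}.

\section{The BKMP Conjecture in Odd Dimensions}\label{Sec3}

Let $\T=(\C^*)^{2p+1}$, with coordinates $Y$. The mirror of $(\cX,w)$ is
the pencil
\[
Z=Z_{c,X}=\{H=0\}\subset\T,\qquad H=\sum_jc_jY^{a_j'}X^{h_j},
\qquad X=e^x\in\C^*.
\]
Choose an open convex cone $\sigma\subset\R^m$ of heights $\nu$ that
induce the triangulation, on which the $r$ numbers
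$\sum_{j\in\alpha}w_{\alpha j}\nu_j$ are distinct. We take $c$ in the
large radius region $\cU=\{c:-\log|c|\in\nu_0+\sigma\}$, where $\nu_0$
lies sufficiently deep in $\sigma$.

\begin{lemma}\label{pencil}
The restriction of $H$ to a proper face of $P'$ is nondegenerate. It
becomes independent of $X$ after $H$ and $Y$ are rescaled by rational
powers of $X$. The fiber $Z$ is singular at exactly $r$ values
\[
X_\alpha=e^{x_\alpha}=(1+O(q))\prod_{j\in\alpha}
(w_{\alpha j}/c_j)^{w_{\alpha j}},
\]
and each singular fiber has a single node, at which $\partial_XH\neq0$.
\end{lemma}

\begin{proof}
On $\cU$ one monomial dominates the principal $A$-determinant
\cite{GKZ}, so $H$ is nondegenerate on all faces of $P$ as a polynomial
in $(Y,X)$. No proper face of $P$ is parallel to $w$. Hence $h_j$ is an
affine function of $a_j'$ over each proper face of $P'$, which gives the
first two claims.

Put $z_j=Y_0c_jY^{a'_j}X^{h_j}$. Singular points of the fibers
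correspond to solutions $(Y_0,Y,X)$ of $\sum z_j(1,a_j)=(0,w)$. By
nondegeneracy and Kouchnirenko's theorem there are at most $r$ of them.
Fix $\alpha$ and use the $z_j$ with $j\in\alpha$ as coordinates. The
other $z_j$ are $O(q)$, so there is one solution near
$z_j=w_{\alpha j}$. This gives $r$ solutions and the formula for
$X_\alpha$.

At $q=0$ write $z_j=w_{\alpha j}e^{v_j}$. Then
\begin{equation}\label{node}
Y_0H=(x-x_\alpha)+\tfrac12\sum_{j\in\alpha}w_{\alpha j}v_j^2+\cdots.
\end{equation}
For this quadratic form on $\Z^d$ the vector $\mathbf1=(1,\dots,1)$ is
isotropic, and $\mathbf1^\perp/\Z\mathbf1$ is the cocharacter lattice of
$\T$. Since $w$ is primitive, $\mathbf1$ lies in a rank two sublattice
of determinant $-1$. So the form has determinant
$-\prod_jw_{\alpha j}\neq0$ on $\mathbf1^\perp/\Z\mathbf1$, and the
singular point is a node.
\end{proof}

We number the simplices so that $|X_1|\ll\dots\ll|X_r|$. For
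$\gamma,\gamma'\in H_{2p+1}(\T,Z)$ put
\[
(\gamma,\gamma')=(-1)^p\,\partial\gamma\cdot\partial\gamma',\qquad
\vol_\gamma=\int_\gamma d\log Y,\qquad
\vol_\gamma(\phi)=\mathcal P_\phi\vol_\gamma,
\]
where $d\log Y=\bigwedge dY_i/Y_i$. Near $X_\alpha$ the vanishing sphere
bounds a small ball $\Delta_\alpha$ in $\T$. We have
$(\Delta_\alpha,\Delta_\alpha)=2$, and the monodromy around $X_\alpha$
is the reflection
$\gamma\mapsto\gamma-(\gamma,\Delta_\alpha)\Delta_\alpha$.

Fix $c\in\cU$. Let $L$ be the lattice spanned by all continuations of
the $\Delta_\alpha$ in $X$. Let $V$ be the quotient of $L\otimes\R$ by
its radical, and let $G\subset O(V)$ be the monodromy group.

Suppose that $V$ is positive definite. Then $G$ is finite, and the
vanishing classes form a simply laced root system. The \emph{mirror
curve} is the corresponding compact Galois cover $X:C\to\mathbb P^1$
with group $G$. A \emph{$V$-valued form} is a $G$-equivariant
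meromorphic one-form $\varpi$ on $C$ with values in $V\otimes\C$. Choose
$b_\alpha\in C$ over $X_\alpha$, let $\delta_\alpha\in V$ be the root
that vanishes there, and put
\[
\varpi_\alpha=\tfrac12(\varpi,\delta_\alpha)\quad\text{near }b_\alpha.
\]
This is an odd form in $\zeta_\alpha$. These germs determine $\varpi$,
because the roots span $V$.

Choose circles $S_0,\dots,S_r$ centered at $X=0$ whose radii interlace
with the $|X_\alpha|$. The \emph{$A$-periods} of $\varpi$ are the
numbers $\oint_{S_i}(\varpi,v)$, where $v\in V$ is invariant along
$S_i$.

A \emph{Bergman kernel} is a symmetric meromorphic bidifferential $B$ on
$C\times C$ with values in $V\otimes V\otimes\C$, equivariant in each
variable and with zero $A$-periods. We require that its only poles are
the diagonal and its $G$-translates, and that its singular part along
the diagonal is $\mathrm{Id}_V\,dXdX'/(X-X')^2$. Given $B$ and a
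$V$-valued form $dy$, formula \eqref{TR} defines meromorphic
$V^{\otimes n}$-valued differentials $\omega_{g,n}$ on $C^n$.

\begin{theorem}\label{Main}
Let $\cX$ be a smooth semi-projective toric Calabi-Yau manifold of
dimension $2p+3$ with framing $w$, and let $c\in\cU$. The following are
equivalent.
\begin{enumerate}
\item[(a)] The polytope $pP'$ has no interior lattice point. (For $p=0$
this is no condition.)
\item[(b)] At every fixed point, the weights that remain after deleting
all pairs $(k,-k)$ have the form $(a,b,-a-b)$ or $(2a,2b,-a,-b,-a-b)$,
or are proportional to one of the $52$ sporadic tuples of \cite{Bo}.
\item[(c)] For some $\alpha$, there are a compact Riemann surface and
two meromorphic differentials on it, the first with a simple zero, such
that near this zero the first is $dx$ and the odd part of the second is
the germ $dy_\alpha$ of \eqref{local}.
\end{enumerate}
If they hold, then $V$ is positive definite and $C$ has a unique Bergman
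kernel $B$. The formulas
\begin{equation}\label{global}
(dy,\gamma)=\frac{\partial_x^{p+1}\vol_\gamma}{(2\pi)^p}\,dx,\qquad
(d\xi_\phi,\gamma)=\frac{\vol_\gamma(\phi)}{(2\pi)^p}\,dx
\quad(\phi\in\sH^{p+2}\cong\overline\sH)
\end{equation}
define $V$-valued forms, and the poles of $dy$ are simple and lie over
$X=0,\infty$. The recursion \eqref{TR} on $(C,dx,dy,B)$ computes all
ancestor invariants of $\cX$ by formula \eqref{formula}.
\end{theorem}

Condition (c) makes no assumption on the kernel, and it does not require
$e^x$ to be algebraic. So when (a) fails, the local curve lies on no
compact spectral curve at all.

For $\cX=\C^d$ with weights $w_1,\dots,w_d$, formula \eqref{formula}
reads
\begin{equation}\label{vertex}
\omega_{g,n}=(-1)^{g-1+n}(w_1\cdots w_d)^{n-1}\sum_{k_i}
\int_{\overline{\mathcal M}_{g,n}}\prod_{j=1}^d\Lambda_g^\vee(w_j)
\prod_{i=1}^n\psi_i^{k_i}\cdot\prod_{i=1}^nd(\partial_x^{k_i+1}y)(s_i).
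\end{equation}
We give four examples.

(1) For $d=3$ the set $Z$ is a fiber of $X$ on the usual mirror curve,
and $\vol_{\Delta_\alpha}$ is the difference of $\log Y$ between the two
sheets that meet over $X_\alpha$. So \eqref{TR} is the usual recursion.
For $X=Y^f(1-Y)$ we have $w_1w_2w_3=-f(f+1)$, and $-\partial_x\log Y$ is
the function $\phi_0$ of \cite{C}. Then \eqref{vertex} is Chen's
theorem.

(2) For the weights $(2,2f,-1,-f,-f-1)$, Legendre's duplication formula
turns the Gamma product \eqref{Gamma} below into a beta integral. After
rescaling $X$, the data can be written on a rational curve:
\[
X=\frac{s^2}{(1+s^2)^{f+1}},\qquad y=\frac{\arctan s}{f},\qquad
B=\frac{ds\,ds'}{(s-s')^2}+\frac{ds\,ds'}{(s+s')^2}.
\]
The residue is taken at $s=f^{-1/2}$ only.

(3) The weights $(1,30,-6,-10,-15)$ correspond to Chebyshev's factorial
ratio. Here $G$ is the Weyl group of $E_8$, see \cite{RV}.

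(4) Sporadic vertices can be joined by compact curves. For example, (b)
holds for $T^*\mathbb P^1\times\C^3$ with weights $(3,-1,4,6,-12)$ and
$(-3,5,4,6,-12)$.

\section{Residues and the Bergman Kernel}\label{Sec4}

In this section $V$ is assumed to be positive definite.

\begin{lemma}\label{kernel}
A holomorphic $V$-valued form with zero $A$-periods vanishes. There is a
unique Bergman kernel.
\end{lemma}

\begin{proof}
Extend the local system $V$ to $\mathbb P^1$ by direct image, and put
$E=H^1(\mathbb P^1,V)=H^1(C,V)^G$. This is a real symplectic space, and
$E\otimes\C=\mathcal H\oplus\overline{\mathcal H}$, where $\mathcal H$
is the space of holomorphic $V$-valued forms. Let $A\subset E$ be
spanned by the duals of the cycles $S_i\otimes v$. It is isotropic. We
claim that it is Lagrangian.

A class in $A^\perp$ restricts to zero on every $S_i$. It is therefore a
sum of compactly supported classes on the two discs and the $r$ annuli
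cut out by these circles. The discs have $H^1_c=0$.

An annulus $\Omega$ contains exactly one reflection point, so
$\dim H^1(\Omega,V)=1+\dim H^0(\Omega,V)$. The classes $v\,d\arg X$ with
$v\in H^0(\Omega,V)$ restrict injectively to the boundary. Hence the
image of $H^1_c(\Omega,V)$ in $H^1(\Omega,V)$ has dimension at most one.
This image is symplectic, so it is zero. Thus $H^1_c(\Omega,V)$ comes
from the boundary circles, and $A^\perp=A$.

By Riemann's inequality, a real Lagrangian is transverse to $\mathcal H$.
This proves the first claim and the uniqueness of $B$.

For existence, average a fundamental bidifferential of the second kind
on $C$ to obtain a $G$-invariant one, $B_C$. The sum
$\sum_{g\in G}B_C(s,gs')\,g$ has the required poles and equivariance.
Subtract the element of $\mathcal H\otimes\mathcal H$ that makes its
class in the second variable lie in $A\otimes\C$. Since $A$ is
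isotropic, the reciprocity law for differentials of the second kind
shows that the result is symmetric.
\end{proof}

Put $\sigma_\alpha(s)=-B(s,t)_\alpha/d\zeta_\alpha(t)|_{t=b_\alpha}$. By
Lemma \ref{kernel}, this is the unique $V$-valued form with zero
$A$-periods, with poles only over $X_\alpha$, and with principal part
$\delta_\alpha\,d(\zeta_\alpha^{-1})$ at $b_\alpha$. The next lemma
extends an identity of Eynard \cite{E} to $V$-valued forms.

\begin{lemma}\label{residue}
We have
\[
(\partial_x+\partial_{x'})\frac{B(s,s')}{dx\,dx'}
=\sum_\alpha\frac{\sigma_\alpha(s)\otimes\sigma_\alpha(s')}{dx\,dx'}.
\]
\end{lemma}

\begin{proof}
Contract the two middle factors in $B(s,t)B(t,s')/dx(t)$. The result is
$G$-invariant in $t$, so it is a one-form on $\mathbb P^1$. It has no
pole at $0$ or $\infty$. Its residues at $X(s)$ and $X(s')$ add up to
the left side times $dx\,dx'$.

Near $b_\alpha$ we have
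$B(s,t)=-(\sigma_\alpha(s)\otimes\delta_\alpha+O(\zeta_\alpha))
d\zeta_\alpha$ and $dx=-\zeta_\alpha d\zeta_\alpha$. The residue at
$X_\alpha$ is half of the residue at $b_\alpha$. As
$(\delta_\alpha,\delta_\alpha)=2$, it equals
$-\sigma_\alpha(s)\otimes\sigma_\alpha(s')$. Now apply the residue
theorem.
\end{proof}

\section{Formal Expansion of the Periods}\label{Sec5}

In this section $(\cX,w)$ is arbitrary. The function $\vol_\gamma$
depends only on the products $\tilde c_j=c_jX^{h_j}$, and it is
unchanged when $H$ or $Y$ is rescaled. For $k\ge1$,
\[
\partial_{\tilde c_{j_1}}\cdots\partial_{\tilde c_{j_k}}\vol_\gamma
=\pm(k-1)!\int_{\partial\gamma}\operatorname{Res}
\frac{Y^{a'_{j_1}+\dots+a'_{j_k}}}{H^k}\,d\log Y,
\]
with a sign that does not depend on $j_1,\dots,j_k$. Hence every integer
relation $\sum\ell_j(1,a_j')=0$ gives
\begin{equation}\label{box}
\prod_{\ell_j>0}\partial_{\tilde c_j}^{\ell_j}\vol_\gamma
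=\prod_{\ell_j<0}\partial_{\tilde c_j}^{-\ell_j}\vol_\gamma.
\end{equation}
In particular the operators \eqref{GKZ} annihilate $\vol_\gamma$. Also
$\sum h_j\theta_j$ acts on it as $\partial_x$. By Theorem \ref{Mirror},
$\vol_\gamma(\phi)$ does not depend on the choice of $\mathcal P_\phi$,
and
\begin{equation}\label{flat}
\theta_j\vol_\gamma(\phi)=\vol_\gamma(\theta_j\tau*\phi),\qquad
\partial_x\vol_\gamma(\phi)=\vol_\gamma(\lambda\phi).
\end{equation}

\begin{proposition}\label{expansion}
For a suitable sign of $\zeta_\alpha$ and all $\phi\in\sH^k$, the series
\eqref{local} on the $\alpha$-th disc is
\[
\xi_\phi=\tfrac12(2\pi)^{-p}\,
\partial_x^{p+1-k}\vol_{\Delta_\alpha}(\phi).
\]
\end{proposition}

\begin{proof}
The function $\vol_{\Delta_\alpha}$ is a convergent odd power series in
$\zeta_\alpha$. Let $\mathcal L$ be the termwise Laplace transform
$\int e^{-ux}(\,\cdot\,)\,dx$, normalized by
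\[
\mathcal L(\partial_x^l\zeta_\alpha^{-1})=u^{l-1/2}e^{-ux_\alpha}.
\]
It commutes with the $\theta_j$, and it turns multiplication by $X$ into
the shift $u\mapsto u-1$.

By \eqref{flat}, the functional
$s(\phi)=u^{p+1-k}\mathcal L\vol_{\Delta_\alpha}(\phi)$ factors through
$\overline\sH$. Its $\eta$-dual vector solves
$z\theta_js=\theta_j\tau*s$ with $z=1/u$. Write this vector as
$u^{-1/2}e^{-ux_\alpha}\sum_\beta g_\beta R(z)e_\beta$, where the
$g_\beta$ are Laurent series in $z$. The equation becomes
\[
z\theta_jg_\beta=\theta_j(U_\beta+x_\alpha)\,g_\beta.
\]
At $q=0$ we have $dU_\beta=\sum_{j\in\beta}w_{\beta j}d\log c_j$ and
$dx_\alpha=-\sum_{j\in\alpha}w_{\alpha j}d\log c_j$. Looking at leading
coefficients in $z$, we find that $g_\beta=0$ for $\beta\ne\alpha$ and
that $g_\alpha$ does not depend on $c$. It is therefore enough to prove
the formula for $\phi=1$ in the limit $q=0$.

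Rescale $H$, $Y$ and $X$ so that $c_j=1$ for $j\in\alpha$. The Taylor
coefficients of $\vol_{\Delta_\alpha}$ in $\zeta_\alpha$ are holomorphic
in the remaining $c_j$, which tend to zero. So we may assume
$P=\alpha$, and we write $w_j=w_{\alpha j}$. Equation \eqref{box} for
$\ell=(w_j)$ says that $F=\mathcal L\vol_{\Delta_\alpha}$ satisfies
\[
F(u)\prod_{w_j>0}\prod_{l=0}^{w_j-1}(w_ju-l)
=F(u-1)\prod_{w_j<0}\prod_{l=0}^{-w_j-1}(w_j(u-1)-l).
\]
A formal solution of the form $e^{-ux_\alpha}u^{-d/2}\C[[u^{-1}]]$ is
unique up to a constant. Thus $F$ is a multiple of the formal Stirling
expansion of
\begin{equation}\label{Gamma}
\prod_j\Gamma(1+w_ju)^{-1}.
\end{equation}
Its power series factor is the exponential in \eqref{Bern}.

It remains to compare the constants. The unit ball of $\R^{2p+1}$ has
volume $2(2\pi)^p/(2p+1)!!$, so \eqref{node} gives
\[
\vol_{\Delta_\alpha}=\pm\frac{2(2\pi)^p}{(2p+1)!!}\,
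\frac{\zeta_\alpha^{2p+1}}{\sqrt{-w_1\cdots w_d}}+\cdots.
\]
Since $\partial_x^{p+1}\zeta_\alpha^{2p+1}=\pm(2p+1)!!/\zeta_\alpha$ and
$\eta(e_\alpha,1)=(w_1\cdots w_d)^{-1/2}$, the leading terms agree for
one choice of the sign of $\zeta_\alpha$.
\end{proof}

\section{The Sufficiency}\label{Sec6}

Fix a smooth projective toric compactification of $\T$ whose fan refines
the normal fan of $P'$. By Lemma \ref{pencil}, for $X\ne X_\alpha$ the
closure $\overline Z$ of $Z$ is smooth and transverse to the boundary.
We use two standard facts about the mixed Hodge structure
$M=H^{2p+1}(\T,Z)$.

\begin{enumerate}
\item[(H1)] We have $\dim\Gr_F^{2p+1-k}M=h_k^*(P')$ \cite{DK,Ba}. The
weights lie between $2p$ and $4p+2$. The subspace $W_{2p}$ is the image
of $H^{2p}(\overline Z)$. The line $F^{2p+1}$ is spanned by $d\log Y$
and maps isomorphically onto $\Gr^W_{4p+2}=H^{2p+1}(\T)$.
\item[(H2)] Over an algebraic curve, $M$ is an admissible variation
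\cite{SZ,Sa}. So the monodromy at a puncture is quasi-unipotent. After a
finite base change, $F$ extends to the canonical extension compatibly
with $W$. The logarithm of the unipotent part of the monodromy has type
$(-1,-1)$ for the limit mixed Hodge structure.
\end{enumerate}

It follows that $d\log Y$ is a section of the canonical extension. Hence
$\vol_\gamma$ grows at most like a power of the logarithm at $X=0$,
$\infty$ and $X_\alpha$. In particular, near $X_\alpha$,
\begin{equation}\label{PL}
\vol_\gamma=\tfrac12(\gamma,\Delta_\alpha)\vol_{\Delta_\alpha}
+\text{a holomorphic function of }(c,X).
\end{equation}

From now on in this section, assume (a). For a lattice polytope of
dimension $N$, Ehrhart reciprocity gives $\deg h^*=N+1-\kappa$, where
$\kappa$ is the first dilation factor that produces an interior lattice
point. We have $\kappa\ge p+1$ for $P'$, and hence also for $P$. So
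\[
\deg h^*(P')\le p+1,\qquad\deg h^*(P)\le p+2.
\]
The second bound shows that $\sH^{p+2}\to\overline\sH$ is an
isomorphism. The first shows that
\begin{equation}\label{level}
F^pM=M,\qquad F^{2p+2}M=0.
\end{equation}

\begin{lemma}\label{definite}
The space $V$ is positive definite, and the radical of $L$ annihilates
$W_{2p}M$.
\end{lemma}

\begin{proof}
The kernel of $H^{2p}(Z)\to M$ comes from $\T$ and has type $(2p,2p)$.
So $F^pH^{2p}(Z)=H^{2p}(Z)$ by \eqref{level}. The image of
$H^{2p}(\overline Z)$ in $H^{2p}(Z)$ is pure of weight $2p$, hence of
type $(p,p)$. Dually, cycles in $Z$ define Hodge classes on
$\overline Z$. They are primitive for an ample divisor supported on the
boundary. By the Hodge-Riemann relations, $(-1)^p$ times the
intersection form is positive definite on them. Thus the radical of $L$
is the kernel of $L\to H_{2p}(\overline Z,\Q)$, and both claims follow.
\end{proof}

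Put $X_0=0$ and $X_{r+1}=\infty$, and consider the regions
\[
\cU_i=\{(c,X):c\in\cU,\ |X_i|<|X|<|X_{i+1}|\},\qquad0\le i\le r.
\]
Each has fundamental group $\Z^{m+1}$. Let $T_1,\dots,T_m$ be the
monodromies in $c_1,\dots,c_m$, and let $T_0$ be the monodromy in $X$.
For all integer vectors $(\nu,\mu)$ in a certain open cone, the curve
$(c,X)=(\epsilon^\nu,\epsilon^\mu)$ lies in $\cU_i$ for small
$\epsilon$. By (H2) and \eqref{level}, $T_0^\mu\prod T_j^{\nu_j}$ is
quasi-unipotent, and the logarithm of its unipotent part has vanishing
$(p+2)$-nd power.

These vectors generate $\Z^{m+1}$ and are Zariski dense. Therefore each
$T_j$ is quasi-unipotent, and the logarithms $N_j$ of their unipotent
parts satisfy
\begin{equation}\label{nilp}
N_{j_1}\cdots N_{j_{p+2}}=0\quad\text{for all }j_1,\dots,j_{p+2}.
\end{equation}
On $\cU_i$ we thus have a convergent expansion
\[
\vol_\gamma=\sum_{\rho\in\Q}X^\rho\,v_{\gamma,\rho}(c,x).
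\]
The exponents $\rho$ have bounded denominators, and the
$v_{\gamma,\rho}$ are polynomials in $x$ of bounded degree. By the
growth bound, only $\rho\ge0$ occurs on $\cU_0$ and only $\rho\le0$
occurs on $\cU_r$. The next lemma is the main step.

\begin{lemma}\label{zero}
For $\phi\in\sH^{p+2}$, the expansion of $\vol_\gamma(\phi)$ on $\cU_i$
has no term with $\rho=0$.
\end{lemma}

\begin{proof}
This term is $\mathcal P_\phi v_{\gamma,0}$. As a functional of
$\phi\in\sH$ it satisfies \eqref{flat}, since these equations hold for
each $\rho$ separately. It is polynomial in $x$ of bounded degree, so it
vanishes on $\lambda^l\sH$ for some $l$. Fix $x$. By \eqref{S} and
\eqref{flat},
\[
\mathcal P_\phi v_{\gamma,0}=\varphi_\gamma(S\phi)
\]
for a unique functional $\varphi_\gamma$ on $\sH/\lambda^l\sH$ that does
not depend on $c$.

Continuation in $c_j$ replaces $\gamma$ by $T_j\gamma$ and $S$ by
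$e^{2\pi\sqrt{-1}D_j}S$. The class $D_j$ is nilpotent modulo
$\lambda^l$, so comparing Jordan decompositions gives
\[
\varphi_{N_j\gamma}(\,\cdot\,)
=2\pi\sqrt{-1}\,\varphi_\gamma(D_j\,\cdot\,).
\]
By \eqref{nilp}, $\varphi_\gamma$ vanishes on the ideal generated by
products of $p+2$ divisors. This ideal contains all classes of degree at
least $p+2$. Since $S$ does not lower degrees,
$\varphi_\gamma(S\phi)=0$.
\end{proof}

\begin{proposition}\label{forms}
The formulas \eqref{global} define $V$-valued forms. We have
$d\xi_{e_\alpha}=\sqrt{-1}\,\sigma_\alpha$, and the poles of $dy$ are
simple and lie over $X=0,\infty$.
\end{proposition}

\begin{proof}
Let $\gamma$ lie in the radical of $L$. By \eqref{PL}, $\vol_\gamma$ is
an entire function of $x$. Its expansions on $\cU_0$ and $\cU_r$
therefore coincide, and only $\rho=0$ occurs. By Lemma \ref{zero},
$\vol_\gamma(\phi)=0$ for $\phi\in\sH^{p+2}$. So $d\xi_\phi$ is
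$V$-valued.

By the same lemma, the expansion of $d\xi_\phi/dx$ contains only
$\rho>0$ near $X=0$ and only $\rho<0$ near $X=\infty$. Hence $d\xi_\phi$
is holomorphic over these points. Its $A$-periods are given by the terms
with $\rho=0$ on the regions $\cU_i$, so they vanish. By \eqref{PL} and
Proposition \ref{expansion}, its principal part at $b_\alpha$ is
$\sqrt{-1}\,\eta(e_\alpha,\phi)\,\delta_\alpha\,d(\zeta_\alpha^{-1})$.
Lemma \ref{kernel} now gives $d\xi_{e_\alpha}=\sqrt{-1}\,\sigma_\alpha$.

For $dy$ we must show that the polynomial $\vol_\gamma$ has degree at
most $p$ in $x$ when $\gamma$ is in the radical. By Lemma
\ref{definite}, it suffices to show that $N_0^{p+1}=0$ on $M/W_{2p}$,
where $N_0$ is taken at $X=0$.

This quotient is an extension of $H^{2p+1}(\T)$ by a subquotient of the
Tate-twisted homology of $\overline Z\setminus Z$. By Lemma
\ref{pencil}, the toric strata of $\overline Z\setminus Z$ form constant
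families after we adjoin a root of $X$. The monodromy in $X$ on each
$\Gr^W_k$ is semisimple \cite{De}, so it is finite for $k>2p$. The limit
weight filtration on $M/W_{2p}$ is then $W$ itself, and $N_0$ lowers it
by $2$. The weights lie between $2p+1$ and $4p+2$, so $N_0^{p+1}=0$.

Thus $dy$ is $V$-valued. The function $dy/dx$ is single-valued on $C$
and has logarithmic growth over $0$ and $\infty$, so it is bounded
there. By \eqref{PL} and Proposition \ref{expansion}, $dy$ is
holomorphic over every $X_\alpha$.
\end{proof}

We can now derive the rest of Theorem \ref{Main} from (a). Lemmas
\ref{definite} and \ref{kernel} provide $C$ and $B$. By Proposition
\ref{expansion}, the germs of the forms \eqref{global} at the $b_\alpha$
are those of the local curve \eqref{local}. In particular (c) holds. By
Proposition \ref{forms} and Lemma \ref{residue}, $B$ satisfies
\eqref{Rauch}. Theorem \ref{DOSS} then gives \eqref{formula} for the
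germs at all points $(b_{\alpha_1},\dots,b_{\alpha_n})$. These germs
determine both sides, so \eqref{formula} holds on $C^n$.

\section{The Necessity}\label{Sec7}

It remains to prove that (c) implies (a), and that (a) is equivalent to
(b).

\begin{lemma}\label{orbit}
If (c) holds for $\alpha$, then the orbit $G\delta_\alpha\subset V$ is
finite, where $\delta_\alpha$ is the class of $\Delta_\alpha$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact surface in (c). By Proposition
\ref{expansion} there is a meromorphic function $\chi$ on $\Sigma$ with
\begin{equation}\label{two}
\partial_x^{p+1}\vol_{\Delta_\alpha}=\chi(t)-\chi(\bar t),
\end{equation}
where $t$ and $\bar t$ are the two points near the given zero of $dx$ at
which $x$ takes a given value.

The metric $|dx|$ is complete on the complement of the poles of $dx$.
The multivalued function $x$ takes only countably many values at the
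zeros of $dx$ and the poles of $\chi$. Consider a polygonal path in the
$x$-plane from $x_\alpha$ to a logarithm of some $X_\beta$, whose
interior avoids these values and all logarithms of $X_1,\dots,X_r$. Both
$t$ and $\bar t$ can be continued along it, and they converge in
$\Sigma$ at its end.

Compare the coefficients of $\zeta_\beta^{-1}$ in \eqref{two} at the end
of the path. On the right only finitely many values can occur, because
$dx$ has finitely many zeros and $\chi$ has finitely many poles. On the
left, let $\gamma$ be the continuation of $\Delta_\alpha$. By
\eqref{PL}, the coefficient is $(\gamma,\Delta_\beta)$ times a nonzero
constant that depends only on $\beta$.

Every homotopy class of paths has a representative of this kind. So the
integers $(g\delta_\alpha,g'\delta_\beta)$ are bounded for $g,g'\in G$
and all $\beta$. Since the $g'\delta_\beta$ span the nondegenerate space
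$V$, the orbit is finite.
\end{proof}

\begin{proposition}
Condition (c) implies condition (a).
\end{proposition}

\begin{proof}
Let $\overline L$ be the image of $L\otimes\R$ in
$H_{2p}(\overline Z,\R)$. It is a semisimple representation of the
monodromy in $X$ \cite{De}, so its radical has an invariant complement.
The reflections act trivially on the radical, so every vanishing class
lies in the complement. Hence $\overline L=V$.

By Lemma \ref{orbit}, $\delta_\alpha$ becomes a global flat section of
$H_{2p}(\overline Z)$ on a finite Galois cover of
$\C^*\setminus\{X_1,\dots,X_r\}$. By the theorem of the fixed part
\cite{De}, the global flat sections form a constant Hodge structure, and
the deck group preserves it. The $(-1)$-eigenspace of the reflection in
$\delta_\alpha$ is then a sub-Hodge structure of rank one. So
$\delta_\alpha$ is a Hodge class on every fiber, and it annihilates
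$F^{p+1}H^{2p}(\overline Z)$.

Suppose that $p\ge1$ and that $a$ is an interior lattice point of $pP'$.
The form $Y^aH^{-p}\,d\log Y$ has no pole along the toric boundary and a
pole of order $p$ along $\overline Z$. Its residue therefore lies in
$F^{p+1}H^{2p}(\overline Z)$.

Up to a nonzero constant, the period of this residue over
$\delta_\alpha$ is the $p$-th derivative at $\epsilon=0$ of the integral
of $Y^ad\log Y$ over the vanishing ball of $\{H=\epsilon\}$. Near
$X_\alpha$ that integral begins with a nonzero multiple of
$(\zeta_\alpha^2+k\epsilon)^{p+1/2}$, where $k\ne0$. So the period
begins with a nonzero multiple of $\zeta_\alpha$. This is a
contradiction.
\end{proof}

\begin{proposition}
Conditions (a) and (b) are equivalent.
\end{proposition}

\begin{proof}
Both hold for $p=0$, so let $p\ge1$. Condition (a) fails exactly when a
line of direction $w$ through a lattice point meets the interior of
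$pP$. The line is parallel to no facet of a maximal simplex, so this
happens exactly when it meets the interior of some $p\alpha$.

In barycentric coordinates, this asks for $\rho\in\R$ and integers $n_j$
with $\sum n_j=p$ and $n_j+\rho w_{\alpha j}>0$ for all $j\in\alpha$. We
may take $\rho$ irrational. Such integers then exist if and only if the
sum of the fractional parts $\{\rho w_{\alpha j}\}$ is at most $p$.
Replacing $\rho$ by $-\rho$ subtracts this sum from $2p+3$. So (a) is
equivalent to
\begin{equation}\label{Landau}
\sum_{j\in\alpha}\bigl(\{\rho w_{\alpha j}\}-\tfrac12\bigr)=\pm\tfrac12
\quad\text{for all $\alpha$ and all irrational }\rho.
\end{equation}

Condition \eqref{Landau} is unaffected by deleting opposite pairs of
weights or by rescaling all the weights. So let the weights be
$A_1,\dots,A_K,-B_1,\dots,-B_{K'}$, where the $A_i$ and $B_j$ are
positive, have no common factor and satisfy $A_i\ne B_j$, and
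$K\le K'$. Letting $\rho\to0^+$, we see that \eqref{Landau} forces
$K'=K+1$. It is then equivalent to
\[
\sum_i\lfloor A_i\rho\rfloor-\sum_j\lfloor B_j\rho\rfloor\ge0
\quad\text{for all }\rho.
\]
This is Landau's criterion for $\prod(A_in)!/\prod(B_jn)!$ to be an
integer for all $n$.

By Bober's theorem \cite{Bo}, the solutions with $K'=K+1$ and
$\sum A_i=\sum B_j$ are $52$ sporadic tuples and the three families
\[
(a+b;\,a,b),\qquad(2a,2b;\,a,b,a+b),\qquad(2a,b;\,a,2b,a-b).
\]
The weights of the third family are those of the second with $b$
replaced by $-b$. This is the list in (b).
\end{proof}

This completes the proof of Theorem \ref{Main}.

\end{document}
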